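# Asymptotics of affine Kostka–Foulkes polynomials: Bethe roots and a universal limit law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kac and Peterson determined the growth of weight multiplicities along a $\delta$-string in an integrable highest weight module. We solve this problem for Lusztig's $t$-analog, for every untwisted affine Lie algebra and every positive level. For $0<t<1$ the growth rate is a sum of dilogarithms at a solution of the Bethe equations, and the leading constant is a quantum dimension times a Hall–Littlewood polynomial at that solution. The normalized coefficients satisfy a local limit theorem whose limit law depends only on the degrees of the Weyl group. As an application, the $t$-string functions of $A_1^{(1)}$ are not finite sums of infinite products at any level other than 1, 2 and 4.

## 1. Introduction

**1.1.** Let $\mathfrak g$ be an untwisted affine Lie algebra with null root $\delta$ and dual Coxeter number $h^\vee$. Let $\mathring{\mathfrak g}$ be the underlying simple Lie algebra, of rank $r$. Fix a level $k\ge1$ and put $K=k+h^\vee$. For dominant integral weights $\Lambda,\mu$ of level $k$, Lusztig's $t$-analog of weight multiplicity $m^\Lambda_\mu(t)$, or affine Kostka–Foulkes polynomial, is the coefficient of $e^\mu$ in $\Delta\cdot\operatorname{ch}L(\Lambda)$. Here
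$$\Delta=\prod_{\beta>0}\Big(\frac{1-e^{-\beta}}{1-te^{-\beta}}\Big)^{\operatorname{mult}\beta},$$
the product being over the positive roots of $\mathfrak g$. By Slofstra [Sl], this is the Poincaré polynomial of the Brylinski filtration on $L(\Lambda)_\mu$. Braverman and Finkelberg [BF] proposed that such polynomials compute intersection cohomology stalks of instanton moduli spaces.

Let $\Lambda,\lambda$ be dominant integral of level $k$, with $\delta$-coefficient zero, and congruent modulo the root lattice. Write
$$m_n(t)=m^\Lambda_{\lambda-n\delta}(t)=\sum_j c_{n,j}t^j,\qquad a^\Lambda_\lambda(t,q)=\sum_{n\ge0}m_n(t)q^n .$$
Up to a power of $q$, the series $a^\Lambda_\lambda$ is a *$t$-string function*, and all $t$-string functions of positive level arise in this way. At $t=1$ the growth of $m_n$ is classical [KP].

**Theorem 1** (Kac–Peterson). *Put $v=\pi^2k\dim\mathring{\mathfrak g}/6K$. Then $\dim L(\Lambda)_{\lambda-n\delta}$ is asymptotic to a positive constant times $n^{-(r+3)/4}e^{2\sqrt{nv}}$.*

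Its proof rests on the modularity of string functions, which is lost for general $t$. Viswanath found product formulas at level 1 in simply laced type [V1], and for certain $t$-string functions of $A_1^{(1)}$ at levels 2 and 4 [V2]. Sharma and Viswanath [SV] treated all levels of $A_1^{(1)}$, using a constant term that involves a deformed Hecke modular form and the Poisson kernel. We obtain the asymptotics of $m_n(t)$ and of its coefficients in all untwisted types and at all positive levels.

**1.2.** We need some notation. Let $R\supset R_+$, $W$, $\rho$, $\theta$ be the roots, positive roots, Weyl group, Weyl vector and highest root of $\mathring{\mathfrak g}$. Let $E$ be the real span of $R$, normalized by $(\theta|\theta)=2$. It contains the root, coroot, weight and coweight lattices $Q,Q^\vee,P,P^\vee$. Let $P_k$ be the set of dominant $\lambda\in P$ with $(\lambda|\theta)\le k$. We identify $\lambda\in P_k$ with the affine weight $\lambda+k\Lambda_0$. For $\mu\in P$, we regard $e^\mu$ as the function $x\mapsto e^{i(\mu|x)}$ on $E$.

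For $0\le t<1$ and $\nu\in P$, define
$$\Psi=r\operatorname{Li}_2(t)+\sum_{\alpha\in R}\operatorname{Li}_2(te^\alpha),\qquad \Phi_\nu(x)=\Psi(x)-\frac K2\Big|x-\frac{2\pi\nu}K\Big|^2 .$$
These functions are real. Since $\sum_{\alpha\in R_+}\alpha\otimes\alpha=h^\vee\,\mathrm{id}$, the Hessian of $-\Phi_\nu$ is
$$H=k\,\mathrm{id}+\sum_{\alpha\in R_+}\frac{1-t^2}{(1-te^\alpha)(1-te^{-\alpha})}\,\alpha\otimes\alpha\ \ge\ k\,\mathrm{id}.$$
Note that the Poisson kernel appears here too. Hence $\Phi_\nu$ has a unique maximum point $x_\nu$, called a *Bethe root*, and $x_\nu$ is analytic in $t$. Put $V_\nu=\Phi_\nu(x_\nu)$. Next, let
$$D=\prod_{\alpha\in R}(1-te^\alpha),\qquad B_\lambda=\sum_{w\in W}(-1)^{\ell(w)}\,w\Big(e^{\lambda+\rho}\prod_{\alpha\in R_+}(1-te^{-\alpha})\Big).$$
Thus $B_\lambda$ is a multiple of the Hall–Littlewood polynomial times the Weyl denominator. Define
$$U_{\lambda\nu}=\frac{i^{-|R_+|}B_\lambda(x_\nu)}{\sqrt{|P/Q^\vee|\,D(x_\nu)\det H(x_\nu)}},\qquad S_{\lambda\nu}=U_{\lambda\nu}\big|_{t=0}.$$
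Up to complex conjugation, $S$ is the Kac–Peterson matrix. By the Weyl denominator formula $S_{\Lambda\rho}>0$, and $S_{\Lambda\rho}/S_{0\rho}$ is the quantum dimension of $\Lambda$. Finally, put
$$V=V_\rho,\qquad C=|P/Q|\,(1-t)^{r/2}\,S_{\Lambda\rho}\,U_{\lambda\rho}.$$
A dot denotes $t\,d/dt$. Because $x_\rho$ is a critical point,
$$\dot V=-\log\big((1-t)^rD(x_\rho)\big).\tag{1.1}$$

**1.3.** We can now state the main results.

**Theorem 2.** *The functions $V$ and $C$ are positive on $(0,1)$.*

(1) *For $0<t<1$, as $n\to\infty$,*
$$m_n(t)\sim\frac{C\,V^{1/4}}{2\sqrt\pi}\;n^{-3/4}\,e^{2\sqrt{nV}}.$$

(2) *The function $\dot V/\sqrt V$ is an increasing bijection from $(0,1)$ onto $(0,\infty)$. Let $n\to\infty$ with $j/\sqrt n$ in a compact subset of $(0,\infty)$, and define $t$ by $\dot V/\sqrt V=j/\sqrt n$. Then*
$$c_{n,j}+t\,c_{n,j+1}\sim\frac{C\,V}{\pi n\sqrt{2V\ddot V-\dot V^2}}\;t^{-j}e^{2\sqrt{nV}}.$$

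Most of the mass of $m_n$ lies further out, at $j$ of order $\sqrt n\log n$. Let $d_1,\dots,d_r$ be the degrees of $W$, and let $d=\sum d_i=|R_+|+r$. Let $G_1,\dots,G_r$ be independent Gumbel variables, so that $\Pr(G_i\le y)=\exp(-e^{-y})$. Let $p$ be the density of $d_1G_1+\dots+d_rG_r$. Put
$$\varkappa=\prod_{\alpha\in R_+}\frac{2k}{|\alpha|^2},\qquad \varepsilon_n=\sqrt{v/n},\qquad \xi_n=d\log(1/\varepsilon_n)+\log\varkappa .$$

**Theorem 3.** *If $n\to\infty$ and $\varepsilon_nj-\xi_n\to y\in\mathbb R$, then*
$$c_{n,j}+c_{n,j+1}\sim 2\varepsilon_n\,p(y)\,\dim L(\Lambda)_{\lambda-n\delta}.$$
*In particular, if $X_n$ takes the value $j$ with probability $c_{n,j}/m_n(1)$, then $\varepsilon_nX_n-\xi_n$ converges in law to $d_1G_1+\dots+d_rG_r$.*

The limit law is independent of $k$, $\Lambda$ and $\lambda$. In general one must pair consecutive coefficients, since $m_n$ can be an even polynomial.

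**1.4.** In simply laced type at level 1 one has $a^0_0=\prod_i(t^{d_i}q;q)_\infty^{-1}$ by [V1]. Comparing with Theorem 2 gives the dilogarithm identity $V=\sum_i\operatorname{Li}_2(t^{d_i})$. For $A_1^{(1)}$ at level 1, the $c_{n,j}$ count partitions of $n$ into $j/2$ parts. In that case Theorems 2(2) and 3 are theorems of Szekeres [Sz] and Erdős–Lehner [EL]. Gumbel laws for Betti numbers of Hilbert schemes are discussed in [HR].

Our analysis also shows that the list of levels in [V2] cannot be extended. By a *product* we mean a function
$$t^uq^s\prod_{l=1}^L(c_lt^{u_l}q^{s_l};q^{w_l})_\infty^{\pm1},$$
with integers $u\ge0$ and $u_l\ge1$, complex $c_l$, rational $s,s_l$, and rational $w_l>0$.

**Corollary 1.** *Let $\mathfrak g=A_1^{(1)}$ and $k\notin\{1,2,4\}$. Then no $t$-string function of level $k$ is a finite linear combination of products.*

**1.5.** The Bethe roots are familiar from deformed Verlinde formulas [TW, GP] and from harmonic analysis on alcoves [DE, DEZ]. The orthogonality relation in Lemma 3 is not new. A relation of this kind was conjectured in [DE]; see [vD] for type $A$ and [Pl] for general root systems. We include a short proof in our normalization, using Poisson summation as in [vD]. The passage from generating functions to coefficients follows the probabilistic method of Báez-Duarte [BD].

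Two further ingredients drive the proof. The first is that $(t^2q;q)_\infty\,a^\Lambda_\lambda$ has nonnegative coefficients. This replaces modularity in controlling $a^\Lambda_\lambda$ away from $q=1$. The second is a Perron–Frobenius argument which shows that $x_\rho$ dominates the other Bethe roots. Section 2 contains the preliminary lemmas, Section 3 treats fixed $t$, Section 4 treats $t\to1$, and Section 5 completes the proofs. Twisted algebras are not treated here.

## 2. Preliminary lemmas

**2.1.** Let $\mathfrak n=\mathring{\mathfrak n}\oplus z\mathring{\mathfrak g}[z]$ be the positive nilpotent subalgebra of $\mathfrak g$, and let $\mathcal S$ be the symmetric algebra of its graded dual. Slofstra's theorem [Sl, Theorem 2.3] states that
$$H^i(\mathfrak n,L(\Lambda)\otimes\mathcal S)_\mu=0\qquad(i>0)\tag{2.1}$$
for every dominant weight $\mu$ of $L(\Lambda)$. A dominant $\mu$ that is not a weight satisfies $\mu\not\le\Lambda$ by [K, Proposition 12.5], and then the whole complex vanishes in weight $\mu$. So (2.1) holds for all dominant $\mu$. Taking Euler characteristics, $m^\Lambda_\mu(t)$ is the Poincaré polynomial of $(L(\Lambda)\otimes\mathcal S)^{\mathfrak n}_\mu$, graded by degree in $\mathcal S$.

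**Lemma 1.** (1) *If $\mu$ and $\mu-\gamma$ are dominant and $\gamma\ge0$, then $m^\Lambda_{\mu-\gamma}(t)-t^{\operatorname{ht}\gamma}m^\Lambda_\mu(t)$ has nonnegative coefficients.*

(2) *The series $(t^2q;q)_\infty\,a^\Lambda_\lambda(t,q)$ has nonnegative coefficients.*

*Proof.* (1) The coordinates on $\mathfrak n$ dual to the Chevalley generators are $\mathfrak n$-invariant. Multiplication by the monomial of weight $-\gamma$ in these coordinates is injective.

(2) For $l\ge1$ let $F_l(x)$ be the coefficient of $z^l$ in $(x(z)|x(z))$. This is an invariant quadratic function on $\mathfrak n$ of weight $-l\delta$.

We claim that $F_1,\dots,F_L$ is a regular sequence. These functions are homogeneous and depend only on $x$ modulo $z^{L+1}$. It therefore suffices to find a linear subspace on which their zero set has codimension $L$. Take $x=f(z)e_\theta+g(z)e_{-\theta}$ with $g(0)=0$. The equations become $fg\equiv0 \pmod{z^{L+1}}$. The solution set is the union, over $0\le s\le L$, of the subspaces defined by $z^s\mid f$ and $z^{L+1-s}\mid g$. Each has codimension $L$, which proves the claim.

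Put $\mathcal S_L=\mathcal S/(F_1,\dots,F_L)$. Multiplication by $F_L$ gives an exact sequence of $\mathfrak n$-modules
$$0\to\mathcal S_{L-1}\to\mathcal S_{L-1}\to\mathcal S_L\to0 .$$
Adding $L\delta$ preserves dominance, so by induction (2.1) holds with $\mathcal S_L$ in place of $\mathcal S$. Hence $\prod_{l\le L}(1-t^2q^l)\,a^\Lambda_\lambda$ is a generating series for dimensions of spaces of invariants. Now let $L\to\infty$. ∎

**2.2.** From now on $q=e^{-\varepsilon}$ with $\varepsilon>0$. Integrals over the torus $T=E/2\pi Q^\vee$ use the Haar probability measure. Put $\varpi=|P/Q^\vee|^{1/2}$, which is the covolume of $Q^\vee$.

The free orbits of $W\ltimes KQ^\vee$ on $P$ are represented by $\mathcal N=\rho+P_k$. Every other weight is fixed by a reflection in this group. By uniqueness of the maximum, $x_{w\nu+K\gamma}=wx_\nu+2\pi\gamma$ for $w\in W$ and $\gamma\in P^\vee$. So $U_{\lambda\nu}$ and $S_{\lambda\nu}$ are anti-invariant in $\nu$ under $W\ltimes KQ^\vee$, and they vanish off the free orbits.

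In Lemmas 2 and 4 we allow all $\Lambda,\lambda\in P_k$. If $\Lambda-\lambda\notin Q$, then $a^\Lambda_\lambda=0$.

**Lemma 2.** *As $\varepsilon\to0$, uniformly for $t$ in compact subsets of $(0,1)$,*
$$a^\Lambda_\lambda(t,q)=(1-t)^{r/2}\sum_{\nu\in\mathcal N}S_{\Lambda\nu}\big(\overline{U_{\lambda\nu}}+o(1)\big)e^{V_\nu/\varepsilon}.$$

*Proof.* Put $A_\mu=\sum_w(-1)^{\ell(w)}e^{w\mu}$, and
$$\mathcal A=\sum_{\mu\in\Lambda+\rho+KQ^\vee}q^{|\mu|^2/2K}A_\mu,\qquad \Pi=(tq;q)_\infty^{-r}\prod_{\alpha\in R}(te^\alpha;q)_\infty^{-1}.$$
The Weyl–Kac formula, followed by antisymmetrization, gives
$$q^{|\Lambda+\rho|^2/2K}a^\Lambda_\lambda=\int_T\mathcal A\,\Pi\,e^{-\lambda-\rho}\prod_{\alpha\in R_+}(1-te^\alpha)=\frac1{|W|}\int_T\mathcal A\,\Pi\,\overline{B_\lambda}.$$
By Poisson summation,
$$\mathcal A(x)=i^{|R_+|}\Big(\frac{2\pi}\varepsilon\Big)^{r/2}\sum_{\nu\in P}S_{\Lambda\nu}\,e^{-K|x-2\pi\nu/K|^2/2\varepsilon}.$$
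Unfolding the sum over $W\ltimes KQ^\vee$, we get
$$q^{|\Lambda+\rho|^2/2K}a^\Lambda_\lambda=\frac{i^{|R_+|}}{\varpi(2\pi\varepsilon)^{r/2}}\sum_{\nu\in\mathcal N}S_{\Lambda\nu}\int_Ee^{-K|x-2\pi\nu/K|^2/2\varepsilon}\,\Pi\,\overline{B_\lambda}\,dx .$$
For $|u|\le t$ we have
$$-\log(u;q)_\infty=\sum_{l\ge1}\frac{u^l}{l(1-q^l)}=\frac{\operatorname{Li}_2(u)}\varepsilon-\frac12\log(1-u)+O(\varepsilon).$$
Therefore $\Pi=(1-t)^{r/2}D^{-1/2}e^{\Psi/\varepsilon}(1+O(\varepsilon))$, uniformly on $E$. Since $H\ge k\,\mathrm{id}$, Laplace's method applies to each integral and gives the formula. ∎

**2.3.** The affine Weyl group $\widehat W$ acts on $E$ by $p\mapsto wp+k\gamma$, with $w\in W$ and $\gamma\in Q^\vee$. Its fundamental alcove is $\mathcal C=\{p:0<(\alpha|p)<k\text{ for all }\alpha\in R_+\}$, and $P_k=P\cap\overline{\mathcal C}$. Let $\widehat W_\lambda(t)$ be the Poincaré polynomial of the stabilizer of $\lambda$.

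**Lemma 3.** *For $0\le t<1$ and $\lambda,\mu\in P_k$, we have $\sum_{\nu\in\mathcal N}U_{\lambda\nu}\overline{U_{\mu\nu}}=\delta_{\lambda\mu}\widehat W_\lambda(t)$.*

*Proof.* The map $Y(x)=Kx-\nabla\Psi(x)$ has derivative $H$, so it is a diffeomorphism of $E$. It is $W$-equivariant, satisfies $Y(x+2\pi\gamma)=Y(x)+2\pi K\gamma$ for $\gamma\in Q^\vee$, and sends $x_\nu$ to $2\pi\nu$. For smooth $f$ on $T$, Poisson summation in the variable $Y$ gives
$$\sum_{\nu\in P/KQ^\vee}\frac{f(x_\nu)}{\det H(x_\nu)}=\varpi^2\sum_{\gamma\in Q^\vee}\int_Tf\,e^{i(\gamma|Y)}.$$
Take $f=B_\lambda\overline{B_\mu}/D$. By $W$-invariance we may replace $B_\mu$ on the right by $|W|$ times its identity term. Hence
$$\sum_{\nu\in\mathcal N}U_{\lambda\nu}\overline{U_{\mu\nu}}=\sum_{\gamma\in Q^\vee}\int_T\frac{B_\lambda\,e^{i(\gamma|Y)}}{e^{\mu+\rho}\prod_{\alpha\in R_+}(1-te^{-\alpha})}.$$

Put $\sigma_\alpha=(t-e^\alpha)/(1-te^\alpha)$, so that $\sigma_{-\alpha}=\sigma_\alpha^{-1}$. From $\nabla\Psi=-i\sum_{\alpha\in R}\alpha\log(1-te^\alpha)$ we get
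$$e^{i(\gamma|Y)}=e^{k\gamma}\prod_{\alpha\in R_+}\sigma_\alpha^{(\alpha|\gamma)}.$$
The term of $B_\lambda$ indexed by $w$, divided by the denominator above, equals $e^{w\lambda-\mu}\prod\sigma_\alpha^{-1}$, with the product over $\alpha\in R_+\cap w(-R_+)$. Combining $w$ and $\gamma$ into $\hat w\in\widehat W$, the sum becomes
$$\sum_{\hat w\in\widehat W}\int_Te^{\hat w\lambda-\mu}\prod_{\alpha\in R_+}\sigma_\alpha^{n_\alpha},$$
where the integer $n_\alpha$ is determined by $kn_\alpha<(\alpha|\cdot)<k(n_\alpha+1)$ on $\hat w\mathcal C$. Note that $\sum|n_\alpha|=\ell(\hat w)$.

Take $p,p'\in\mathcal C$ and put $\zeta=\hat wp'-p$. Whenever $n_\alpha\neq0$, the number $(\alpha|\zeta)$ has the sign of $n_\alpha$. So the Fourier series of $\prod\sigma_\alpha^{n_\alpha}$ is $t^{\ell(\hat w)}$ plus multiples of $e^\beta$ with $(\beta|\zeta)>0$.

If $\hat w\lambda=\mu$, the integral is therefore $t^{\ell(\hat w)}$. Otherwise choose $p'$ close to $\lambda$ and $p$ close to $\mu$. Then $(\hat w\lambda-\mu|\zeta)>0$, and the integral vanishes. Distinct elements of $P_k$ are not $\widehat W$-conjugate, so the lemma follows. ∎

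## 3. The dominant Bethe root

**3.1.** We now determine which terms in Lemma 2 are largest.

**Lemma 4.** *Let $0<t<1$ and $\Lambda-\lambda\in Q$. Then $C>0$, $V>0$, and*
$$a^\Lambda_\lambda(t,e^{-\varepsilon})\sim C\,e^{V/\varepsilon}\qquad(\varepsilon\to0),$$
*uniformly for $t$ in compact subsets of $(0,1)$.*

*Proof.* Let $V_*=\max_{\nu\in\mathcal N}V_\nu$, and let $\mathcal N_*\subset\mathcal N$ be the set where this maximum is attained. For all $\Lambda,\lambda\in P_k$, Lemma 2 gives
$$M_{\Lambda\lambda}:=\sum_{\nu\in\mathcal N_*}S_{\Lambda\nu}\overline{U_{\lambda\nu}}=\lim_{\varepsilon\to0}(1-t)^{-r/2}e^{-V_*/\varepsilon}a^\Lambda_\lambda(t,e^{-\varepsilon})\ \ge0 .$$
Also $M_{\Lambda\lambda}=0$ unless $\Lambda-\lambda\in Q$.

Suppose $\lambda-\lambda'\in Q$. For large $s$, the element $\gamma=\lambda'-\lambda+s\delta$ is a sum of simple roots. Lemma 1(1) gives $a^\Lambda_\lambda\ge t^{\operatorname{ht}\gamma}q^sa^\Lambda_{\lambda'}$, and so $M_{\Lambda\lambda}\ge t^{\operatorname{ht}\gamma}M_{\Lambda\lambda'}$. Thus each row of $M$ either vanishes, or is strictly positive on the whole class of $\Lambda$ modulo $Q$.

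Let $\Omega$ be the diagonal matrix with entries $\widehat W_\lambda(t)$. By Lemma 3, the square matrices $\Omega^{-1/2}U$ and $S$ are unitary. Hence
$$\Theta:=M\Omega^{-1}M^*=S\,\mathbf 1_{\mathcal N_*}S^*$$
is an orthogonal projection of rank $|\mathcal N_*|\ge1$. Its entries are nonnegative.

The column $\mathbf s=(S_{\Lambda\rho})_\Lambda$ is strictly positive, so $\Theta\mathbf s\ne0$. On the other hand, $\Theta\mathbf s$ equals $\mathbf s$ if $\rho\in\mathcal N_*$, and vanishes otherwise. Therefore $\rho\in\mathcal N_*$ and $\Theta\mathbf s=\mathbf s$. In particular no row of $M$ vanishes, so $M_{\Lambda\lambda}>0$ exactly when $\Lambda-\lambda\in Q$.

It follows that $\Theta$ is block diagonal, with at most $|P/Q|$ blocks, all with strictly positive entries. By Perron's theorem, a projection with strictly positive entries has rank one. Hence $|\mathcal N_*|\le|P/Q|$.

The function $\Psi$ is periodic under $2\pi P^\vee$, so $V_{\rho+K\omega}=V_\rho$ for $\omega\in P^\vee$. As $\omega$ runs over $P^\vee/Q^\vee$, the weights $\rho+K\omega$ lie in distinct free orbits of $W\ltimes KQ^\vee$. Indeed, the level $K$ Dynkin labels of $\rho$ are $(k+1,1,\dots,1)$, and every nontrivial diagram symmetry coming from $P^\vee/Q^\vee$ moves the node $0$. Since $|P^\vee/Q^\vee|=|P/Q|$, these orbits exhaust $\mathcal N_*$.

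Replacing $\nu$ by $\nu+K\omega$ multiplies $S_{\Lambda\nu}\overline{U_{\lambda\nu}}$ by $e^{2\pi i(\Lambda-\lambda|\omega)}$. So for $\Lambda-\lambda\in Q$,
$$0<M_{\Lambda\lambda}=|P/Q|\,S_{\Lambda\rho}\overline{U_{\lambda\rho}} .$$
This proves that $C>0$ and gives the asymptotic formula. The set $\mathcal N_*$ does not depend on $t$ and each $V_\nu$ is continuous, which gives the uniformity.

Finally, by Lemma 1(2), $a^\Lambda_\lambda$ is at least a monomial times $(t^2q;q)_\infty^{-1}$. Hence $V\ge\operatorname{Li}_2(t^2)>0$. ∎

**3.2.** *Proof of Corollary 1.* For small $|t|$, expand the logarithm of a product as in Lemma 2. The product takes the form $e^{Z(t)/\varepsilon}G(t,\varepsilon)$, where
$$Z=\sum_l\mp w_l^{-1}\operatorname{Li}_2(c_lt^{u_l}).$$
The function $G$ has an asymptotic expansion in nonnegative powers of $\varepsilon$, uniformly in $t$. Each Taylor coefficient of $G$ in $t$ is holomorphic at $\varepsilon=0$. So a linear combination of such functions $G$ either vanishes identically or equals $\varepsilon^s(g(t)+O(\varepsilon))$, with $g\not\equiv0$ holomorphic.

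Suppose that $a^\Lambda_\lambda$ is a linear combination of products, and collect the terms with the same $Z$. For all small $t>0$ outside a countable set, the numbers $Z(t)$ are distinct and the numbers $g(t)$ are nonzero.

For such $t$, the number $V(t)$ must be one of the $Z(t)$. Otherwise Lemma 4 gives a relation among exponentials with distinct exponents. Its leading terms would form a nonzero trigonometric polynomial in $1/\varepsilon$ that tends to zero, which is impossible. By analyticity, $V=Z$ for one of the $Z$. By (1.1), some positive power of $D(x_\rho)$ then equals a rational function $f(t)$.

Write $(\alpha|x_\rho)=4\phi$, where $\alpha$ is the positive root. The equation $Y(x_\rho)=2\pi\rho$ reads $\arg(1-te^{4i\phi})=(k+2)\phi-\pi/2$. It gives
$$t=\frac{\cos(k+2)\phi}{\cos(k-2)\phi},\qquad D(x_\rho)=\frac{\sin^24\phi}{\cos^2(k-2)\phi}.$$
The relation between $D$ and $f$ thus continues to an identity of meromorphic functions of $\phi$. At $\phi=0$ we have $t=1$ and $D=0$, so $f(1)=0$. For $k\notin\{1,2,4\}$, at $\phi=\pi/k$ we have $t=1$ and $D=4\sin^2(2\pi/k)\ne0$. This is a contradiction. ∎

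## 4. The Macdonald–Mehta integral

In this section $t=q^\kappa$ tends to $1$ together with $q$. We use two known results.

First, removing the factor $e^{k\Lambda_0}$ from the character, we have
$$\operatorname{ch}L(\Lambda)=q^{s_0}\sum_{\mu\in\Lambda+Q}c^\Lambda_\mu\,q^{|\mu|^2/2k}e^\mu .$$
Here $s_0$ is a constant, and the string function $c^\Lambda_\mu$ depends only on $\mu$ modulo $kQ^\vee$. There are $b,\eta>0$, independent of $\mu$, such that
$$c^\Lambda_\mu=b\,\varepsilon^{r/2}e^{v/\varepsilon}\big(1+O(e^{-\eta/\varepsilon})\big).\tag{4.1}$$
See [KP] or [K, §12.7 and Chapter 13]. The error is exponentially small because the modular transformation writes $\varepsilon^{-r/2}c^\Lambda_\mu$ as a convergent Laurent series in a fixed power of $e^{-1/\varepsilon}$.

Second, let $u$ be a standard Gaussian vector in $E$. The Macdonald–Mehta formula, proved for Weyl groups by Opdam [O], states that for $\kappa\geq0$,
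$$\mathbb E\prod_{\alpha\in R_+}\Big(\frac{2(\alpha|u)^2}{|\alpha|^2}\Big)^\kappa=\prod_{i=1}^r\frac{\Gamma(1+d_i\kappa)}{\Gamma(1+\kappa)}.\tag{4.2}$$

Put $\hat p(\kappa)=\int e^{-\kappa y}p(y)\,dy=\prod_i\Gamma(1+d_i\kappa)$.

**Lemma 5.** *As $\varepsilon\to0$,*
$$a^\Lambda_\lambda(q^\kappa,q)\sim b\,\varepsilon^{r/2}e^{v/\varepsilon}\,(\varepsilon^d/\varkappa)^\kappa\,\hat p(\kappa).$$
*This holds for $\kappa=0$, and uniformly for $\kappa$ in compact subsets of $(0,\infty)$.*

*Proof.* The case $\kappa=0$ is (4.1). For $\kappa>0$ we have
$$\Delta(x)=\Big(\frac{(q;q)_\infty}{(tq;q)_\infty}\Big)^r\prod_{\alpha\in R_+}\frac{1-e^{-\alpha}}{1-te^{-\alpha}}\;g\big((\alpha|x)\big)^2,\qquad g(y)=\Big|\frac{(qe^{iy};q)_\infty}{(tqe^{iy};q)_\infty}\Big| .$$
By the $q\to1$ limit of the $q$-gamma function, the first factor is asymptotic to $(\varepsilon^\kappa\Gamma(1+\kappa))^r$. Each fraction $(1-e^{-\alpha})/(1-te^{-\alpha})$ has modulus at most $t^{-1/2}$.

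To estimate $g$, put $F(s)=\log|1-e^{-s+iy}|$ and $\vartheta=|1-e^{iy}|$. Then $|F''(s)|\le(s^2+\vartheta^2)^{-1}$. Consequently
$$\log g(y)=-\sum_{l\ge1}\int_{l\varepsilon}^{(l+\kappa)\varepsilon}F'=-\kappa\int_\varepsilon^\infty F'+O\Big(\varepsilon\int_\varepsilon^\infty|F''|\Big)=\kappa\log|1-qe^{iy}|+O\Big(\frac\varepsilon{\varepsilon+\vartheta}\Big).$$
In particular $\Delta$ is bounded on $T$, uniformly in $\varepsilon$.

Now insert (4.1) into $a^\Lambda_\lambda=\int_Te^{-\lambda}\Delta\operatorname{ch}L(\Lambda)$. This gives
$$a^\Lambda_\lambda=q^{s_0}b\,\varepsilon^{r/2}e^{v/\varepsilon}\big(J+O(e^{-\eta/2\varepsilon})\big),\qquad J=\int_Te^{-\lambda}\Delta\sum_{\mu\in\Lambda+Q}q^{|\mu|^2/2k}e^\mu .$$
The Fourier series of $e^{-\lambda}\Delta$ is supported on $-\Lambda+Q$. Integrating term by term shows that $J$ is the expectation of $(e^{-\lambda}\Delta)(x)$ at the Gaussian point $x=\sqrt{\varepsilon/k}\,u$.

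By the estimates above, $\varepsilon^{-d\kappa}\Delta(x)$ is bounded by a polynomial in $|u|$. When $u$ lies on no wall, it is asymptotic to
$$\Gamma(1+\kappa)^r\prod_{\alpha\in R_+}\big((\alpha|u)^2/k\big)^\kappa .$$
Dominated convergence and (4.2) give $J\sim(\varepsilon^d/\varkappa)^\kappa\hat p(\kappa)$. The argument applies equally when $\kappa$ varies and converges to a positive limit, which gives the uniformity. ∎

## 5. Individual coefficients

**5.1.** Write $a=a^\Lambda_\lambda$. For $0<t\le1$ and $q=e^{-\varepsilon}$, let $(X,N)$ be the random pair with
$$\Pr(X=j,\ N=n)=c_{n,j}t^jq^n/a(t,q).$$
Its characteristic function is $\varphi(\phi,\psi)=a(te^{i\phi},qe^{i\psi})/a(t,q)$. Let $\|\phi\|$ denote the distance from $\phi$ to $\pi\mathbb Z$.

**Lemma 6.** *Let $t$ be bounded away from $0$. There is $\eta>0$ such that, for small $\varepsilon$ and $|\psi|\le\pi$,*
$$|\varphi(\phi,\psi)|\le\exp\Big(-\eta\frac{\|\phi\|^2}\varepsilon-\eta\min\Big\{\frac1\varepsilon,\frac{\psi^2}{\varepsilon^3}\Big\}\Big).$$
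*If $t=q$ and $|\psi|\le\varepsilon$, the right side may be multiplied by $O\big((1+\|\phi\|^2/\varepsilon^2)^{-1}\big)$.*

*Proof.* Put $r_l=t^2q^l$ and $s_l=|\sin(\phi+l\psi/2)|$. By Lemma 1(2),
$$|\varphi|\le\frac{(t^2q;q)_\infty}{|(t^2qe^{2i\phi+i\psi};qe^{i\psi})_\infty|}=\prod_{l\ge1}\Big(1+\frac{4r_ls_l^2}{(1-r_l)^2}\Big)^{-1/2}.$$
Let $L=\lfloor1/\varepsilon\rfloor$. For $3\le l\le L+2$ the numbers $r_l$ are bounded away from $0$. So these factors contribute at most $e^{-\eta'\Sigma}$, where $\Sigma=\sum_{l=3}^{L+2}s_l^2$ and $\eta'>0$.

Since $|\sin((l-l')\psi/2)|\le s_l+s_{l'}$, we have
$$4L\Sigma\ge\sum_{l,l'}\sin^2\frac{(l-l')\psi}2=\frac12\Big(L^2-\frac{\sin^2(L\psi/2)}{\sin^2(\psi/2)}\Big)\gg\min\{L^2,L^4\psi^2\}.$$
Since $|\sin\phi|\le s_l+|\sin(l\psi/2)|$, we also have
$$L\sin^2\phi\le2\Sigma+O(\min\{L,L^3\psi^2\})=O(\Sigma).$$
This proves the first assertion.

For the second, use the factors $l=1,2$ as well. For these, $1-r_l\le4\varepsilon$ and $s_l\ge|\sin\phi|-\varepsilon$. ∎

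**Lemma 7.** *Let $n\to\infty$, and let $\varepsilon,t,\xi$ depend on $n$, with $\varepsilon\to0$ and $t$ bounded away from $0$. Put $Z=\varepsilon^{3/2}(N-n)$.*

(1) *If $Z$ converges in law, then the limit has a continuous density $f_0$, and $\varepsilon^{-3/2}\Pr(N=n)\to f_0(0)$.*

(2) *Let $\sigma=\sqrt\varepsilon$, or let $\sigma=\varepsilon$ and $t=q$. If $(\sigma X-\xi,Z)$ converges in law, then the limit has a continuous density $f$. If moreover $\sigma j-\xi\to y$, then*
$$\sigma^{-1}\varepsilon^{-3/2}\Pr\big(X\in\{j,j+1\},\ N=n\big)\to2f(y,0).$$

*Proof.* We prove (2); part (1) is the same argument with $\phi=0$. The probability equals
$$\frac1{4\pi^2}\int_{-\pi}^\pi\int_{-\pi/2}^{3\pi/2}\varphi(\phi,\psi)\,e^{-ij\phi-in\psi}(1+e^{-i\phi})\,d\phi\,d\psi .$$
By Lemma 6, the region $|\psi|>\varepsilon$ contributes $O(e^{-\eta/\varepsilon})$.

In the remaining region put $\psi=\varepsilon^{3/2}w$. Put $\phi=\sigma u$ if $\phi\le\pi/2$, and $\phi=\pi+\sigma u$ otherwise. For either choice of $\sigma$, Lemma 6 gives
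$$|\varphi|=O\big((1+u^2)^{-1}e^{-\eta w^2}\big).$$
So the limiting characteristic function is integrable, and dominated convergence applies. The factor $1+e^{-i\phi}$ tends to $2$ on the first piece and to $0$ on the second. Fourier inversion gives the result. ∎

Below we use the fact that convergence of moment generating functions near the origin implies convergence in law [Cu].

**5.2.** *Proof of Theorem 2.* Positivity of $V$ and $C$ is part of Lemma 4. Let $t$ depend on $n$ and converge to a point of $(0,1)$. By passing to subsequences, this covers every case we need. Take $\varepsilon=\sqrt{V/n}$.

For real $u,w$, Lemma 4 and Taylor expansion give
$$\mathbb E\,e^{u\sqrt\varepsilon X+w\varepsilon^{3/2}N}=\frac{a(te^{u\sqrt\varepsilon},e^{-\varepsilon(1-w\sqrt\varepsilon)})}{a(t,e^{-\varepsilon})}=\exp\Big(\frac{u\dot V+wV}{\sqrt\varepsilon}+\frac{\ddot V}2u^2+\dot Vuw+Vw^2+o(1)\Big).$$
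Hence $(\sqrt\varepsilon(X-\dot V/\varepsilon),Z)$ converges in law to a centred Gaussian vector with covariance matrix
$$\begin{pmatrix}\ddot V&\dot V\\ \dot V&2V\end{pmatrix}.$$
By Lemma 7 this vector has a density, so $2V\ddot V-\dot V^2>0$.

Lemma 7(1) gives $\Pr(N=n)\sim\varepsilon^{3/2}/\sqrt{4\pi V}$. Multiplying by $a(t,q)q^{-n}\sim Ce^{2\sqrt{nV}}$ proves part (1).

For part (2), the inequality $2V\ddot V>\dot V^2$ says that $\dot V/\sqrt V$ is increasing. It tends to $0$ as $t\to0$, because $V$ is analytic at $0$ and vanishes there. It tends to $\infty$ as $t\to1$ by (1.1), because $D$ and $V$ are bounded.

Our choice of $t$ means that $j=\dot V/\varepsilon$. So Lemma 7(2) gives
$$\Pr\big(X\in\{j,j+1\},\ N=n\big)\sim\frac{\varepsilon^2}{\pi\sqrt{2V\ddot V-\dot V^2}} .$$
Multiplying by $a(t,q)\,t^{-j}q^{-n}$ proves part (2). ∎

**5.3.** *Proof of Theorem 3.* Take $\varepsilon=\varepsilon_n$. First let $t=1$. By Lemma 5, $\mathbb E\,e^{wZ}\to e^{vw^2}$. Then Lemma 7(1) gives
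$$m_n(1)\sim a(1,q)\,q^{-n}\,\varepsilon^{3/2}/\sqrt{4\pi v},\tag{5.1}$$
in agreement with Theorem 1.

Now let $t=q$. For $|u|<1$ and real $w$, apply Lemma 5 with $\varepsilon(1-w\sqrt\varepsilon)$ in place of $\varepsilon$, and with $\kappa=(1+u)/(1-w\sqrt\varepsilon)$. Since $\sqrt\varepsilon\log\varepsilon\to0$, we obtain
$$\mathbb E\,e^{-u(\varepsilon X-\xi_n)+wZ}\to\frac{\hat p(1+u)}{\hat p(1)}\,e^{vw^2}.$$
So $(\varepsilon X-\xi_n,Z)$ converges in law to a pair of independent variables. The first has density $e^{-y}p(y)/\hat p(1)$, and the second is centred Gaussian with variance $2v$. Lemma 7(2) gives
$$\frac{(c_{n,j}+q\,c_{n,j+1})\,q^{j+n}}{a(q,q)}\sim\frac{2\varepsilon^{5/2}}{\sqrt{4\pi v}}\cdot\frac{e^{-y}p(y)}{\hat p(1)} .$$
Here $q\to1$ and $q^j\sim e^{-y-\xi_n}$. By Lemma 5, $a(q,q)\sim a(1,q)\,e^{-\xi_n}\hat p(1)$. Comparing with (5.1), we get
$$c_{n,j}+c_{n,j+1}\sim2\varepsilon\,p(y)\,m_n(1).$$

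This holds along every sequence with $\varepsilon_nj-\xi_n\to y$, and hence uniformly for $y$ in compact sets. Summing over even $j$ shows that $\Pr(\varepsilon_nX_n-\xi_n\in I)\to\int_Ip$ for every bounded interval $I$. This is the asserted convergence in law. ∎
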